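\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\def\bR{{\mathbf R}}
\def\bC{{\mathbf C}}
\def\bE{{\mathbf E}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\Prob{\mathrm{Prob}}
\def\Tr{\mathrm{Tr}}
\def\Diag{\mathrm{Diag}}
\def\dist{\mathrm{dist}}
\def\Ball{\mathrm{Ball}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\square$\par\smallskip}

\title{On Uniformly Bounded Eigenbases of Berger Spheres\\ and Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Toth and Zelditch \cite{TZ} asked which compact Riemannian manifolds have a uniformly bounded orthonormal basis of Laplace eigenfunctions. Round spheres of dimension at least three were recently shown to have one \cite{HWZZ}. We prove that so do all Berger spheres of dimension at least five, all complex and quaternionic projective spaces other than projective lines, and the Cayley plane. In particular, the property forces neither local symmetry nor nonnegative scalar curvature. For $n\geq3$ we show more: every space of spherical harmonics of bidegree $(p,q)$ on $S^{2n-1}$ has an orthonormal basis bounded by a constant depending only on $n$. The case $q=0$ is the recently solved problem of Rudin. The bases are obtained by applying, on a hierarchy of scales in phase space, the randomized rank one decomposition used in \cite{BJN} to design polyhedral estimates.
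\\~\\{\em 2020 Mathematics Subject Classification:} 58J50, 43A85, 42C05, 33C55
\\{\em Keywords:} bounded eigenfunctions, bigraded spherical harmonics, Berger spheres, coherent states
\end{abstract}

\section{Introduction}
Let $M$ be a compact Riemannian manifold, with the volume normalized to have total mass one. We look for an orthonormal basis $\{f_j\}$ of the complex space $L^2(M)$ which consists of Laplace eigenfunctions and satisfies
\begin{equation}\label{eq:goal}
\sup_j\|f_j\|_\infty<\infty.
\end{equation}
We call such a basis a {\em bounded eigenbasis}. The exponentials on a flat torus are the standard example. The problem of determining the manifolds with a bounded eigenbasis was posed by Toth and Zelditch \cite{TZ}. They proved that, for quantum completely integrable Laplacians of finite complexity and bounded eigenvalue multiplicity, (\ref{eq:goal}) implies flatness. Large multiplicities leave much freedom in the choice of a basis, but a random choice gives only a bound of order $\sqrt{\ln\lambda}$ at eigenvalue $\lambda$ (cf. \cite{VdK,BL}).

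This logarithm has recently been removed in two settings.
\begin{itemize}
\item {\sl Holomorphic polynomials.} Rudin asked whether the homogeneous holomorphic polynomials of degree $p$ on the unit sphere of $\bC^n$ have an orthonormal basis bounded independently of $p$. Bourgain \cite{Bo1,Bo2} settled the cases $n=2,3$, and bounded orthonormal systems of proportional size were built in \cite{Sh,MO}. An affirmative answer for all $n$ was given in \cite{GFR,WZZ}.
\item {\sl Round spheres.} He, Wang, Zhang and Zhu \cite{HWZZ} proved that for $d\geq3$ the spherical harmonics of any given degree on $S^d$ have a real orthonormal basis bounded by a constant depending only on $d$; see also \cite{SP}. The case of $S^2$ is open.
\end{itemize}

Both settings have to do with the decomposition of $L^2(S^{2n-1})$ into irreducible $\mathrm U(n)$-modules,
\begin{equation}\label{eq:hpq}
L^2(S^{2n-1})={\bigoplus}_{p,q\geq0}\cH_{p,q},
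\end{equation}
where $\cH_{p,q}$ consists of the harmonic polynomials homogeneous of degree $p$ in $z$ and of degree $q$ in $\bar z$. The first concerns $\cH_{p,0}$, and the second, in odd dimensions, the sums $\bigoplus_{p+q=k}\cH_{p,q}$. Neither gives a bounded basis in an individual $\cH_{p,q}$ with $pq\neq0$. This is what one needs for the complex projective space, whose eigenspaces are the $\cH_{p,p}$. It is also what one needs to treat all {\em Berger metrics}, obtained from the round metric by rescaling the Hopf circles, since rescaling splits the round eigenspaces. For these manifolds, and for the quaternionic and octonionic projective spaces, we know of no earlier bound better than the logarithmic one.

Our main tool comes from statistics. To synthesize contrast matrices of polyhedral estimates, Bekri, Juditsky and Nemirovski \cite[Proposition 2.4]{BJN} split a positive semidefinite $d\times d$ matrix $\Sigma$ into exactly $d$ rank one terms, using the columns of $\Sigma^{1/2}\Diag\{\varsigma\}O$. Here $\varsigma$ is a vector of random signs and $O$ is an orthogonal matrix with entries of order $d^{-1/2}$. Up to a logarithmic factor, each column meets its share of every constraint met by $\Sigma$. When $\Sigma$ is the identity operator of a subspace, the columns form an orthonormal basis of that subspace. We cut an eigenspace into orthogonal pieces living on different scales $L$, in such a way that a piece of scale $L$ loses only a power of $\ln L$ in this procedure and gains a power of $L$ by being thin.

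\paragraph{Our contributions} are the following.
\begin{itemize}
\item[A.] In Section \ref{sec:design} we give a sufficient condition for an irreducible space of functions on a compact homogeneous space to have a bounded orthonormal basis (Theorem \ref{th:main}).
\item[B.] In Section \ref{sec:hpq} we prove that for $n\geq3$ every $\cH_{p,q}$ has an orthonormal basis bounded by $C(n)$ (Theorem \ref{th:hpq}). This yields a single bounded basis which diagonalizes the Laplacians of all Berger metrics on $S^{2n-1}$. To our knowledge, these are the first manifolds with a bounded eigenbasis which are not locally symmetric.
\item[C.] In Section \ref{sec:proj} we treat the projective spaces. Together with \cite{HWZZ}, this settles the problem of Toth and Zelditch for all compact rank one symmetric spaces of dimension at least three.
\end{itemize}
We do not classify all manifolds with a bounded eigenbasis, and our method does not apply to $S^2$.

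Several ingredients besides \cite{BJN} are borrowed. Adding up Gaussian beams whose supports overlap little is an idea of Bourgain and, independently, of Han (see \cite{Han,DZ}); beams are used in \cite{HWZZ} as well. Absorbing a few bad basis vectors is due to Olevskii \cite{Ol} and was brought into this subject in \cite{Bo2}. Localization by spectral subspaces of concentration operators goes back at least to Landau \cite{La}. The ball carving and the symmetric orthogonalization in Section \ref{app:multi} are standard devices.

\paragraph{Notation and assumptions.} Hilbert spaces are complex unless stated otherwise, with inner product $\la\cdot,\cdot\ra$ linear in the first argument and norm $\|\cdot\|$. Haar measures have mass one. $\Ball(\gamma,t)$ is the closed Euclidean ball with center $\gamma$ and radius $t$. A set is {\em $L$-separated} if its points are at mutual distances at least $L$. The letters $C,c$ stand for positive constants which may change from line to line. They depend only on the {\em fixed data} listed in Section \ref{sec:sit}.

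\section{Design of bounded bases}\label{sec:design}
\subsection{Situation and main result}\label{sec:sit}
The fixed data are a compact connected Lie group $G$, a closed connected subgroup $K$, finite-dimensional unitary representations $\rho_i$ of $G$ on spaces $E_i$, $i\leq\ell$, a compact smooth submanifold $\Lambda_*$ of dimension $r\geq1$ of a Euclidean space, and a number $C_0\geq1$.

Given unit vectors $v_i\in E_i$ and integers $k_i\geq0$, put
\[
\rho={\bigotimes}_i\rho_i^{\otimes k_i},\qquad \phi={\bigotimes}_iv_i^{\otimes k_i},\qquad \phi_g=\rho(g)\phi\quad[g\in G].
\]
Let $V$ be the span of the {\em coherent states} $\phi_g$, and let $N=\dim V$. We assume that $V$ is irreducible and that $w=\int_K\phi_h\,dh\neq0$, and set
\begin{equation}\label{eq:z}
R=\|w\|^{-2},\qquad z_g=R\int_K\phi_{gh}\,dh,\qquad \|f\|_*=\max_{g\in G}|\la f,z_g\ra|.
\end{equation}
Thus $\|z_g\|^2=R\geq1$, and $z_{gh}=z_g$ for $h\in K$. By the Schur orthogonality relations, the map
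\begin{equation}\label{eq:embed}
f\mapsto\widehat f,\qquad \widehat f(gK)=\sqrt{N/R}\,\la f,z_g\ra,
\end{equation}
is an equivariant isometry of $V$ onto a subspace $\widehat V$ of $L^2(G/K)$.

Let $\cE$ be the real Euclidean space of tuples $X=(X_1,...,X_\ell)$ of Hermitian operators on $E_1,...,E_\ell$, with $|X|^2=\frac12\sum_i\Tr X_i^2$, and let $D=\dim\cE$. The group $G$ acts on $\cE$ by conjugation. Put
\[
o=(\sqrt{k_i}\,v_iv_i^*)_{i\leq\ell},\qquad \Omega=Go,\qquad \Lambda=Ko.
\]
One can think of $\Omega$ as the phase space, and of $g\Lambda$ as the set of beams passing through the point $gK$. We assume that for some $m\geq0$ the following holds.
\begin{itemize}
\item[{\bf A1.}] $\Lambda$ is isometric to the dilate $m\Lambda_*$, both with the ambient Euclidean distance.
\item[{\bf A2.}] $R\leq C_0(1+m)^r$.
\item[{\bf A3.}] If $m\geq1$, there is a linear map $F:\cE\to\bR^r$ of norm at most $C_0$ such that $|F(gy)|\geq|y|$ for every vector $y$ tangent to $\Lambda$ at $o$ and every $g\in G$ with $|go-o|\leq m/C_0$.
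\end{itemize}
Note that the diameter of $\Omega$ may be arbitrarily large compared with $m$.

\begin{theorem}\label{th:main}
Under {\rm A1--A3}, the space $\widehat V$ has an orthonormal basis whose elements are bounded in absolute value by a constant depending only on the fixed data.
\end{theorem}

\subsection{Preliminaries: three ways to rotate a basis}
The first statement is the case of the decomposition of \cite{BJN} which we need.
\begin{proposition}\label{pr:bjn}{\rm (cf. \cite[Proposition 2.4]{BJN})}
Let $y_1,...,y_I$ be vectors in a Hilbert space $W$ of dimension $d\geq1$, with $\|y_i\|^2\leq a$. Then $W$ has an orthonormal basis $\{f_j\}$ such that $|\la f_j,y_i\ra|^2\leq4a\ln(8Id)/d$ for all $i,j$.
\end{proposition}
At the coarsest scale the number of constraints is not controlled by $m$. There we use the following substitute, in the spirit of the discrepancy bounds of Spencer \cite{Sp} and Gluskin \cite{Gl}.
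\begin{proposition}\label{pr:bessel}
In the situation of Proposition \ref{pr:bjn}, let also $\sum_i|\la f,y_i\ra|^2\leq b\|f\|^2$ for all $f\in W$, where $b\geq a>0$. Then $W$ has an orthonormal basis such that, with an absolute constant $C$,
\[
{\sum}_j\max_i|\la f_j,y_i\ra|^2\leq Ca\ln^2(eb/a).
\]
\end{proposition}
Finally, Olevskii's absorption scheme converts a mean square bound into a uniform one.
\begin{proposition}\label{pr:ol}{\rm (cf. \cite{Ol})}
Let $\|\cdot\|_*$ be a seminorm on an $N$-dimensional Hilbert space. If some orthonormal basis satisfies $\sum_j\|f_j\|_*^2\leq Na^2$, then some orthonormal basis satisfies $\max_j\|f_j\|_*\leq5a$.
\end{proposition}
All propositions of this section are proved in Appendix \ref{app:A}.

\subsection{Removing the logarithm---the strategy}
Call $\sum_j\|f_j\|_*^2$ the {\em cost} of an orthonormal system $\{f_j\}$ in $V$. We shall see in (\ref{eq:Rlow}) that $R\geq c(1+m)^r$. By (\ref{eq:embed}) and Proposition \ref{pr:ol}, it therefore suffices to find an orthonormal basis of $V$ of cost at most $C(1+m)^r$.

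For $\gamma\in\Omega$, $g\in G$ and $L\geq1$, put
\[
\omega_L(\gamma,g)=\big(1+\dist(\gamma,g\Lambda)/L\big)^{-D-1}.
\]
Applying Proposition \ref{pr:bjn} on all scales, we get a nearly complete system of localized vectors.
\begin{proposition}\label{pr:multi}
There is a constant $L_*\geq25$ with the following property. Let $m\geq L_*^2$, let $L_s=m^{2^{-s}}$, and let $S\geq1$ be the last index with $L_S\geq L_*$. Then there are $L_s$-separated sets $\Gamma_s\subset\Omega$, integers $0\leq d_{s\gamma}\leq CL_s^D$, and an orthonormal system
$\{f_{s\gamma j}:1\leq s\leq S,\,\gamma\in\Gamma_s,\,1\leq j\leq d_{s\gamma}\}$ in $V$ such that

{\rm (i)} for all $s$, all $j\geq1$, all $\Gamma\subset\Gamma_s$ and all $g\in G$,
\[
\sum_{\gamma\in\Gamma:\,d_{s\gamma}\geq j}|\la f_{s\gamma j},z_g\ra|\leq C\Big(\frac{L_s^{r-1/8}\ln L_s}{j}\Big)^{1/2}\Big[1+\sum_{\gamma\in\Gamma}\omega_{L_s}(\gamma,g)\Big];
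\]

{\rm (ii)} the projector $Q$ onto the orthogonal complement of the system satisfies $\|Qz_g\|^2\leq Cm^{r-1/8}$ for all $g\in G$.
\end{proposition}
Assumption A3 is used only to group these vectors so that the bracket in (i) is bounded.
\begin{proposition}\label{pr:color}
For $1\leq L\leq m$, every $L$-separated subset of $\Omega$ can be split into at most $C(m/L)^r$ classes $\Gamma$, each satisfying $\sum_{\gamma\in\Gamma}\omega_L(\gamma,g)\leq C$ for all $g\in G$.
\end{proposition}
The orthogonal complement is handled by Proposition \ref{pr:bessel}.
\begin{proposition}\label{pr:rest}
Let $Q$ be the projector onto a subspace $W\subset V$, and let $\kappa\geq1$ be such that $\|Qz_g\|^2\leq\kappa$ for all $g\in G$. Then $W$ has an orthonormal basis of cost at most $C\kappa\ln^2(2+m)$.
\end{proposition}

\subsection{Implementing the strategy}
We now prove Theorem \ref{th:main}. If $m<L_*^2$, apply Proposition \ref{pr:rest} with $W=V$ and $\kappa=R\leq C$. Otherwise we proceed as follows.
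\begin{enumerate}
\item Take the system of Proposition \ref{pr:multi} and split every $\Gamma_s$ into classes by Proposition \ref{pr:color}.
\item For each $s$, each class $\Gamma\subset\Gamma_s$ and each $j$, apply the unitary Discrete Fourier Transform to the family $\{f_{s\gamma j}:\gamma\in\Gamma,\,d_{s\gamma}\geq j\}$.
\item Complete the result to a basis of $V$ by Proposition \ref{pr:rest}.
\end{enumerate}
If a family in step 2 has $I$ members, the entries of the transform have modulus $I^{-1/2}$. By (i), each of the $I$ new vectors $f$ satisfies $\|f\|_*^2\leq CL_s^{r-1/8}\ln L_s/(Ij)$. Summing over the family, over $j\leq CL_s^D$ and over the classes, we see that the vectors with a given $s$ cost at most
\[
C(m/L_s)^rL_s^{r-1/8}\ln^2L_s=Cm^rL_s^{-1/8}\ln^2L_s.
\]
By (ii), the cost of step 3 obeys the same bound with $s=0$. Since $L_{s-1}=L_s^2$ and $L_S\geq2$, the total cost is at most $Cm^r$.\qed

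\section{Berger spheres and projective spaces}\label{sec:appl}
\subsection{Preliminaries: rotating planes}
In both applications, the tangent spaces at $o$ to the sets $g\Lambda$ passing through $o$ take, in suitable coordinates, the form
\[
{\cal P}_t=e^{it}\bR^{r_1}\times e^{2it}\bR^{r_2}\subset\bC^{r_1+r_2},\qquad t\in\bR,
\]
with $r_2$ odd. Assumption A3 asks for one projection which is injective on all of them. Two coordinates rotating at the same speed are easily dealt with, but pairing coordinates leaves one over. The point is that a coordinate of speed two can be combined with two coordinates of speed one.

\begin{lemma}\label{lem:planes}
Let $r_1\geq2$ be even and $r_2$ be odd. There is a real linear map $F_0:\bC^{r_1+r_2}\to\bR^{r_1+r_2}$ with $|F_0y|\geq|y|$ for all $y\in{\cal P}_t$ and all $t$.
\end{lemma}
{\bf Proof.} Split the coordinates into one triple with speeds $1,1,2$ and pairs with equal speeds. On a pair, use $(u,v)\mapsto u+iv\in\bC=\bR^2$, which is isometric on every $e^{i\theta}\bR^2$. On the triple, use
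\[
(u,v,w)\mapsto\big(\re u-\re w,\ \im u+\re v-2\,\im w,\ \im v+\re w\big).
\]
The restriction of this map to $e^{it}\bR^2\times e^{2it}\bR$ has determinant
\[
\det\left[\begin{array}{ccc}\cos t&0&-\cos2t\\ \sin t&\cos t&-2\sin2t\\0&\sin t&\cos2t\end{array}\right]=\cos^22t+\sin^22t=1.
\]
The inverses of the restrictions are thus uniformly bounded, and it remains to rescale.\qed

\subsection{Bigraded spherical harmonics}\label{sec:hpq}
\begin{theorem}\label{th:hpq}
For every $n\geq3$ there is $C(n)<\infty$ such that for all $p,q\geq0$ the space $\cH_{p,q}$ on $S^{2n-1}$ has an orthonormal basis bounded by $C(n)$.
\end{theorem}
In Section \ref{app:hpq} we deduce this from Theorem \ref{th:main}, with $r=2n-3$ and $m^2=pq/(p+q)$.

The summands in (\ref{eq:hpq}) are irreducible and pairwise inequivalent \cite[Chapter 12]{Ru}. Hence the Laplacian of a $\mathrm U(n)$-invariant metric is scalar on each of them. The normalized volume of such a metric is the standard one. Moreover, the scalar $e^{i\theta}$ acts on $\cH_{p,q}$ by $f(e^{i\theta}z)=e^{i(p-q)\theta}f(z)$. We arrive at
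\begin{corollary}\label{cor:berger}
Let $n\geq3$. There is an orthonormal basis of $L^2(S^{2n-1})$, bounded by $C(n)$, which is an eigenbasis for every $\mathrm U(n)$-invariant Riemannian metric. Suitable subfamilies of it are bounded eigenbases of $\bC\mathrm P^{n-1}$ and of the quotients of these spheres by finite groups of scalars.
\end{corollary}

\paragraph{Remarks.} When the Hopf circles are stretched by a factor $t$, the scalar curvature becomes $2(n-1)(2n-t^2)$ (cf. \cite[Chapter 9]{Be}). Thus there are simply connected manifolds of constant negative scalar curvature with a bounded eigenbasis. Being compact and simply connected, they are not locally symmetric.

For $n=2$, the space $\cH_{p,p}$ is the space of spherical harmonics of degree $p$ on $S^2$. Extending Theorem \ref{th:hpq} to $n=2$ would therefore solve the open problem for $S^2$. In this case $r_1=0$, $r_2=1$, and A3 fails.

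\subsection{Projective spaces}\label{sec:proj}
\begin{theorem}\label{th:proj}
The quaternionic projective spaces $\mathbf H\mathrm P^n$, $n\geq2$, and the Cayley plane have bounded eigenbases.
\end{theorem}
The proof is in Section \ref{app:proj}. The other compact rank one symmetric spaces are the complex projective spaces, covered by Corollary \ref{cor:berger}, and the spheres and real projective spaces, covered by the theorem of \cite{HWZZ} quoted in the Introduction. Hence
\begin{corollary}
Every compact rank one symmetric space of dimension at least three has a bounded eigenbasis.
\end{corollary}

\appendix
\section{Proofs for Section \ref{sec:design}}\label{app:A}
\subsection{Proofs of Propositions \ref{pr:bjn} and \ref{pr:ol}}
\paragraph{1$^o$.} Following \cite{BJN}, take an orthonormal basis $\{e_l\}$ of $W$, the unitary $d\times d$ Fourier matrix $O$ and independent random signs $\varsigma_l$. The vectors $f_j=\sum_l\varsigma_lO_{lj}e_l$ form an orthonormal basis. Hoeffding's inequality, applied to the real and imaginary parts, gives
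\[
\Prob\{|\la f_j,y_i\ra|^2>t\}\leq4\exp\{-td/(4a)\}.
\]
For $t=4a\ln(8Id)/d$ these probabilities sum to at most $1/2$. This proves Proposition \ref{pr:bjn}.

\paragraph{2$^o$.} In Proposition \ref{pr:ol} we may take $a=1$. Call $f_j$ bad if $\|f_j\|_*^2>2$, and good otherwise. For a bad $f_j$, let $I_j\geq2$ be the power of two with $\|f_j\|_*^2/2\leq I_j<\|f_j\|_*^2$. Since $\sum I_j\leq N$, we can form disjoint groups, each made of a bad $f_j$ followed by $I_j-1$ good vectors.

Transform each group by the orthogonal matrix whose columns are the discrete Haar vectors. Its first column has entries $I_j^{-1/2}$. In every row, the other nonzero entries have moduli $2^{-l/2}$, one for each $1\leq l\leq\log_2I_j$, and these sum to less than $1+\sqrt2$. Each new vector thus has seminorm at most $\sqrt2+\sqrt2(1+\sqrt2)<5$.\qed

\subsection{Proof of Proposition \ref{pr:bessel}}
We use two classical facts. By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave. By \v Sid\'ak's inequality \cite{Si}, the standard Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. By scaling we assume $b=1$, and we put $\beta=\ln(e/a)\geq1$.

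\paragraph{1$^o$.} We claim that for $d\geq12$ there is a random unit vector $u\in W$ such that
\begin{equation}\label{eq:one}
\max_i|\la u,y_i\ra|^2\leq320a\beta/d\quad\hbox{a.s.},\qquad \bE|\la u,y\ra|^2\geq\|y\|^2/(32d)\quad\forall y\in W.
\end{equation}
Identify $W$ with $\bR^{2d}$, and let $\{\xi_\nu\}$ list the nonzero vectors $y_i$ and $\sqrt{-1}\,y_i$. Then $|\xi_\nu|^2\leq a$ and $\sum_\nu\xi_\nu\xi_\nu^T\preceq \mathrm{Id}$. Let $t^2=20a\beta$, and let $p_\nu$ be the standard Gaussian measure of $\{x:|\xi_\nu^Tx|>t\}$. With $\alpha=a/|\xi_\nu|^2\geq1$ we have
\begin{equation}\label{eq:pnu}
p_\nu\leq e^{-t^2/(2|\xi_\nu|^2)}=(a/e)^{10\alpha}\leq e^{-10}a/\alpha=e^{-10}|\xi_\nu|^2.
\end{equation}
Let $\psi(\eta)$ equal $1$ for $|\eta|\leq t$, equal $\cos^2(\pi(|\eta|-t)/(2t))$ for $t\leq|\eta|\leq2t$, and vanish elsewhere. This function is even and log-concave, $\psi'$ is Lipschitz, and $\psi\cdot(-\ln\psi)''=\pi^2/(2t^2)$ for $t<|\eta|<2t$. Let $x$ be a random vector with density
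\[
\mathfrak p(x)=Z^{-1}(2\pi)^{-d}e^{-|x|^2/2}{\prod}_\nu\psi(\xi_\nu^Tx).
\]
By \v Sid\'ak's inequality and (\ref{eq:pnu}), $Z\geq\prod_\nu(1-p_\nu)\geq\exp\{-4e^{-10}d\}$. The Chernoff bound shows that the complement of $\Xi=\{d/2\leq|x|^2\leq8d\}$ has Gaussian measure at most $2e^{-d/2}$. Hence $\Prob\{x\notin\Xi\}\leq2e^{-2d/5}$.

By Pr\'ekopa's theorem, the density of $\xi_\nu^Tx$ with respect to ${\cal N}(0,|\xi_\nu|^2)$ is $\psi\chi$, where $\chi$ is even and log-concave, and so nonincreasing on $\bR_+$. Comparing $\chi$ with $\chi(t)$ on either side of $t$, we get
\[
\bE\{(-\ln\psi)''(\xi_\nu^Tx)\}\leq\frac{\pi^2}{2t^2}\cdot\frac{p_\nu}{1-p_\nu}\leq1.
\]
Let $v$ be a unit vector. The gradient of $\mathfrak p$ is Lipschitz and rapidly decreasing, so $\int\partial_v^2\mathfrak p=0$. Consequently,
\[
\int_{\mathfrak p>0}\frac{(\partial_v\mathfrak p)^2}{\mathfrak p}=\bE\{\partial_v^2(-\ln\mathfrak p)(x)\}\leq1+{\sum}_\nu(\xi_\nu^Tv)^2\leq2.
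\]
Since $\int(v^Tx)\partial_v\mathfrak p=-1$, the Cauchy inequality gives the Cram\'er--Rao bound $\bE(v^Tx)^2\geq1/2$. The density of $v^Tx$ with respect to ${\cal N}(0,1)$ is also even and nonincreasing on $\bR_+$, whence $\bE(v^Tx)^4\leq3$. Thus for $d\geq12$
\[
\bE\{(v^Tx)^21_\Xi\}\geq1/2-\sqrt{6e^{-2d/5}}\geq1/4.
\]
Let $u=x/|x|$, conditioned on $\Xi$. The last display gives the second relation in (\ref{eq:one}), and $|\la x,y_i\ra|^2\leq8t^2$ gives the first.

\paragraph{2$^o$.} Let $d\geq C_1\beta^2$, with a large absolute constant $C_1$, and let $T=\lfloor d/2\rfloor\geq d/3$. Draw $u_1,...,u_T$ one by one. To draw $u_j$, apply 1$^o$ in the orthogonal complement of $u_1,...,u_{j-1}$ to the projections of the $y_i$. Then $|\la u_j,y_i\ra|^2\leq\Theta:=640a\beta/d$ for all $i,j$.

Fix $i$ with $\|y_i\|^2\geq a/2$. There are at most $2d/a$ such indices, since $\sum_i\|y_i\|^2\leq d$. Put $Y_j=\sum_{l\leq j}|\la u_l,y_i\ra|^2$. As long as $Y_{j-1}\leq a/4$, the conditional mean of $Y_j-Y_{j-1}$ is at least $a/(128d)$. Using $e^{-\eta}\leq1-\eta/2$ on $[0,1]$ and conditioning successively, we obtain
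\[
\bE\big\{e^{-Y_T/\Theta}1_{\{Y_{T-1}\leq a/4\}}\big\}\leq\exp\{-Ta/(256d\Theta)\}\leq\exp\{-a/(768\Theta)\}.
\]
Hence $\Prob\{Y_T\leq a/1536\}\leq\exp\{-a/(1536\Theta)\}=e^{-cd/\beta}$, which is less than $a/(2d)$ when $C_1$ is large. So for some realization the projections of all the $y_i$ onto $\{u_1,...,u_T\}^\perp$ have squared norms at most $a'=(1-1/1536)a$. At the same time $\sum_j\max_i|\la u_j,y_i\ra|^2\leq320a\beta$.

\paragraph{3$^o$.} Repeat 2$^o$ in the orthogonal complement with $a'$ in the role of $a$, and so on. Once the current dimension is below the current value of $C_1\beta^2$, finish with an arbitrary orthonormal basis; it contributes at most the current value of $C_1a\beta^2$. With $a_l=(1-1/1536)^la$, the total is at most $C\sum_{l\geq0}a_l\ln^2(e/a_l)\leq Ca\ln^2(e/a)$.\qed

\subsection{Preliminaries: coherent states}
We repeatedly use the fact that an $L$-separated subset of $\cE$ has at most $(1+2t/L)^D$ points in a ball of radius $t$.

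\paragraph{1$^o$.} We have $|go-g'o|^2=\sum_ik_i(1-|\la\rho_i(g)v_i,\rho_i(g')v_i\ra|^2)$, and therefore
\begin{equation}\label{eq:overlap}
1-|go-g'o|^2\leq|\la\phi_g,\phi_{g'}\ra|^2\leq e^{-|go-g'o|^2}.
\end{equation}
In particular, the projector $\Pi_\gamma$ onto $\bC\phi_g$ depends only on $\gamma=go$. Let $\mu$ be the invariant measure of mass $N$ on $\Omega$. By Schur's lemma, $\int\Pi_\gamma\,d\mu=\mathrm{Id}$. Together with the lower bound in (\ref{eq:overlap}), this gives $\mu(\Ball(\gamma,1/2))\leq4/3$ for $\gamma\in\Omega$.

Let $\lambda_g$ be the image of $R\,dh$ under the map $K\ni h\mapsto gho$. As $K$ acts on $\Lambda$ transitively by isometries, $\lambda_g/R$ is the normalized volume on $g\Lambda$. By A1, for $m>0$ it gives mass at most $C(t/m)^r$ to any ball of radius $t$. Using A2, we conclude that
\begin{equation}\label{eq:vol}
\mu(\Ball(\gamma,t))\leq Ct^D,\qquad\lambda_g(\Ball(\gamma,t))\leq Ct^r\qquad[\gamma\in\Omega,\ t\geq1].
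\end{equation}
Besides, $R^{-1}=\la w,\phi\ra\leq\int_Ke^{-|ho-o|^2/2}dh\leq\min[1,Cm^{-r}]$, so that
\begin{equation}\label{eq:Rlow}
R\geq c(1+m)^r.
\end{equation}
For a Borel set $A\subset\Omega$, let $z_g[A]$ be the part of the integral in (\ref{eq:z}) where $gho\in A$. By (\ref{eq:overlap}) and (\ref{eq:vol}),
\begin{equation}\label{eq:part}
\|z_g[A]\|^2\leq\int_A\int_\Omega e^{-|\gamma-\gamma'|^2/2}d\lambda_g(\gamma')\,d\lambda_g(\gamma)\leq C\lambda_g(A).
\end{equation}

\paragraph{2$^o$.} For a Borel set $B\subset\Omega$ put $T_B=\int_B\Pi_\gamma\,d\mu$. Let $V_B$ be the span of the eigenvectors of $T_B$ with eigenvalues at least $1/2$, and let $P_B$ be the projector onto $V_B$. Then $P_B\preceq2T_B$ and $\mathrm{Id}-P_B\preceq2T_{\Omega\setminus B}$. Hence $\dim V_B\leq2\mu(B)$ and, by (\ref{eq:overlap}) and (\ref{eq:vol}),
\begin{equation}\label{eq:loc}
\|P_B\Pi_\gamma\|\leq Ce^{-\dist(\gamma,B)^2/4},\qquad\|(\mathrm{Id}-P_B)\Pi_\gamma\|\leq Ce^{-\dist(\gamma,\Omega\setminus B)^2/4}.
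\end{equation}
Since $P_B=T_BY$ with $\|Y\|\leq2$, every operator $X$ satisfies
\begin{equation}\label{eq:XP}
\|XP_B\|\leq2\mu(B)\sup_{\gamma\in B}\|X\Pi_\gamma\|.
\end{equation}
If $B\subset\Ball(\gamma,L)$ with $\gamma\in\Omega$, $L\geq1$, and $t=\dist(\gamma,g\Lambda)$, then integrating (\ref{eq:loc}) against $\lambda_g$ gives
\begin{equation}\label{eq:tail}
\|P_Bz_g\|\leq Ce^{-t^2/32}\ \hbox{ if }t\geq2L,\qquad\|P_Bz_g\|\leq CL^r\omega_L(\gamma,g)\ \hbox{ in all cases}.
\end{equation}

\paragraph{3$^o$.} Thin spherical shells are thin along every $g\Lambda$.
\begin{lemma}\label{lem:shell}
There is $c>0$ such that for $0<\tau\leq L\leq cm$, $\gamma_0\in\Omega$ and $g\in G$,
\[
\lambda_g\big\{\gamma:\big||\gamma-\gamma_0|-L\big|\leq\tau\big\}\leq C\sqrt{\tau/L}\;\lambda_g(\Ball(\gamma_0,3L)).
\]
\end{lemma}
{\bf Proof.} Every element of $K$ is $\exp X$ with $X$ in a fixed bounded subset of the Lie algebra of $K$, and $|\exp(X)o-o|\leq|Xo|$. By A1 the diameter of $\Lambda$ is proportional to $m$. After rescaling we thus find $X$ in this Lie algebra with $|Xo|=1$ which acts on $\cE$ with norm at most $C/m$.

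For $h\in K$, the arc $\gamma_h(t)=gh\exp(tX)o$, $0\leq t\leq L$, has unit speed and acceleration at most $C/m$. If it meets the shell, it lies in $\Ball(\gamma_0,3L)$. In that case $\chi(t)=|\gamma_h(t)-\gamma_0|^2$ satisfies $\chi''\geq2-CL/m\geq1$. On the shell $|\chi-L^2|\leq3L\tau$, so the arc spends time at most $C\sqrt{L\tau}$ there. For every $t$, the image of $R\,dh$ under $h\mapsto\gamma_h(t)$ is $\lambda_g$. Averaging over $t\in[0,L]$ completes the proof.\qed

\paragraph{4$^o$.} Locally, only polynomially many $z_g$ need to be considered.
\begin{lemma}\label{lem:net}
For $0<\delta\leq1/2$ there is a finite set $G_\delta\subset G$ such that

{\rm (a)} for any ball of radius $t\geq1$, at most $(2t/\delta)^C$ elements $g'\in G_\delta$ have $g'o$ in this ball;

{\rm (b)} for every $g\in G$ there are $g'\in G_\delta$ and $\theta\in\bC$, $|\theta|=1$, with $|go-g'o|\leq\delta$ and
\[
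\|\phi_{gh}-\theta\phi_{g'h}\|\leq C\sqrt\delta\,(1+|ho-o|)\quad\forall h\in G.
\]
\end{lemma}
{\bf Proof.} Let $G_\delta$ be a maximal $\delta$-separated set for the pseudometric
\[
\max\big[|go-g'o|,\ \max_i\|\rho_i(g)-\rho_i(g')\|\big].
\]
Then (a) follows by comparing volumes. Given $g$, take $g'\in G_\delta$ within distance $\delta$ of it, and put $u=g'^{-1}g$ and $t=1+|ho-o|$.

Fix $i$ with $k_i\geq1$, and let $U=\rho_i(u)$, $\alpha=\la Uv_i,v_i\ra$. Then $\|U-\alpha\|\leq2\delta$ and
\[
\|(U-\alpha)v_i\|^2=\|(U-\alpha)^*v_i\|^2=1-|\alpha|^2\leq\delta^2/k_i.
\]
The component of $y=\rho_i(h)v_i$ orthogonal to $v_i$ has norm at most $t/\sqrt{k_i}$. Expanding $\la(U-\alpha)y,y\ra$, we get $|\la Uy,y\ra-\alpha|\leq4\delta t^2/k_i$. All these inner products have modulus at most one, so taking powers and multiplying over $i$ gives
\[
|\la\rho(u)\phi_h,\phi_h\ra-\la\rho(u)\phi,\phi\ra|\leq4\ell\delta t^2.
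\]
By (\ref{eq:overlap}), $\la\rho(u)\phi,\phi\ra$ is within $\delta^2$ of a unimodular number $\theta$, which does not depend on $h$. Hence $\|\rho(u)\phi_h-\theta\phi_h\|^2\leq10\ell\delta t^2$, and (b) follows on applying $\rho(g')$.\qed

\subsection{Proof of Proposition \ref{pr:multi}}\label{app:multi}
The constants in 1$^o$--3$^o$ do not depend on $L_*$. We choose $L_*$ large enough for these steps, and later constants may depend on it.

\paragraph{1$^o$. Cells.} For $1\leq s\leq S$, take a maximal $L_s$-separated set $\gamma_1,\gamma_2,...$ in $\Omega$. The {\em cells of level $s$} are the nonempty sets among
\[
B_i=\big\{\gamma\in\Omega:|\gamma-\gamma_i|<L_s-\sqrt{L_s},\ \ |\gamma-\gamma_j|>L_s+\sqrt{L_s}\ \ \forall j<i\big\},
\]
and $\gamma_{B_i}=\gamma_i$ is the {\em center} of $B_i$. Distinct cells of level $s$ are at distance at least $2\sqrt{L_s}$. Put
\[
\Sigma_s(\tau)={\bigcup}_j\big\{\gamma\in\Omega:\big||\gamma-\gamma_j|-L_s\big|\leq\tau\big\}.
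\]
Considering the first $i$ with $|\gamma-\gamma_i|\leq L_s$, we see that
\begin{equation}\label{eq:pad}
\gamma\in\Omega\setminus\Sigma_s(\sqrt{L_s}+t)\ \Rightarrow\ \Omega\cap\Ball(\gamma,t)\hbox{ lies in a single cell of level }s.
\end{equation}
The only cell of level $0$ is $\Omega$, with $V_\Omega=V$, and we set $\Sigma_0(\tau)=\emptyset$.

The {\em children} of a cell $B$ of level $s<S$ are the cells $B'$ of level $s+1$ with $\dist(B',\Omega\setminus B)\geq\sqrt{L_s}$. In particular, all cells of level $1$ are children of $\Omega$.

\paragraph{2$^o$. Orthogonal decomposition.} Let $B$ have level $s<S$ and children $B'_1,B'_2,...$. Write $L=L_s$, $P_i=P_{B'_i}$ and $\varepsilon_s=\exp\{-L^{1/3}\}$. Define an operator $A$ from the external orthogonal sum $\bigoplus_iV_{B'_i}$ to $V_B$ by $A(f_1,f_2,...)=P_B\sum_if_i$. The blocks of $A^*A$ are $P_iP_BP_j$. Children are at mutual distances at least $2L^{1/4}$, so (\ref{eq:loc}) and (\ref{eq:XP}) give
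\[
{\sum}_{j\neq i}\|P_iP_j\|\leq CL^De^{-\sqrt L/2},\qquad\|(\mathrm{Id}-P_B)P_j\|\leq CL^De^{-L/4}.
\]
For $s=0$ the second norm is zero, and for $s\geq1$ there are at most $CL^D$ children. Thus, for large $L_*$, the norms of the blocks in each row of $A^*A-\mathrm{Id}$ sum to at most $\varepsilon_s/4$. By the binomial series, the same is true of the Hermitian operator
\[
\Delta^B=(A^*A)^{-1/2}-\mathrm{Id}.
\]
It follows that $J_B=A(A^*A)^{-1/2}$ is an isometry with the same range as $A$, and
\begin{equation}\label{eq:J}
\|J_Bf-f\|\leq\varepsilon_s\|f\|\qquad[f\in V_{B'_i}].
\end{equation}
Let $W_B$ be the orthogonal complement of this range in $V_B$, and let $Q_B$ be the projector onto $W_B$. Then
\begin{equation}\label{eq:split}
V_B=W_B\oplus{\bigoplus}_iJ_BV_{B'_i},\qquad Q_BP_i=0\ \ \forall i.
\end{equation}
For cells of level $S$ we set $W_B=V_B$.

\paragraph{3$^o$. The spaces $W_B$ are thin.} We claim that in the situation of 2$^o$
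\begin{equation}\label{eq:thin}
\|Q_Bz_g\|^2\leq CL^{r-1/8}\quad\forall g\in G.
\end{equation}
Put $\Sigma=\Sigma_s(4\sqrt L)\cup\Sigma_{s+1}(2L^{1/4})$, and let $\gamma\in\Omega\setminus\Sigma$. By (\ref{eq:pad}), $\Omega\cap\Ball(\gamma,3\sqrt L)$ lies in a cell of level $s$, and $\Omega\cap\Ball(\gamma,L^{1/4})$ lies in a cell $B'$ of level $s+1$, whose diameter is at most $2\sqrt L$. If the former cell is not $B$, then $\dist(\gamma,B)\geq3\sqrt L$. If it is $B$, then $B'$ is a child of $B$, and $Q_B=Q_B(\mathrm{Id}-P_{B'})$. In both cases (\ref{eq:loc}) yields
\begin{equation}\label{eq:off}
\|Q_B\Pi_\gamma\|\leq Ce^{-\sqrt L/4}\qquad[\gamma\notin\Sigma].
\end{equation}
Let $U=\Ball(\gamma_B,2L)$ if $s\geq1$, and $U=\Omega$ if $s=0$. Apply Lemma \ref{lem:shell} to the shells of $\Sigma$ which meet $U$; their radii are at most $\sqrt m\leq cm$. On each of the two levels, the balls on the right-hand side of the lemma have bounded overlap. Their union has $\lambda_g$-measure at most $CL^r$, by (\ref{eq:vol}) if $s\geq1$ and by A2 if $s=0$. Hence
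\[
\lambda_g(\Sigma\cap U)\leq C(L^{-1/4}+L^{-1/8})L^r.
\]
Now write $z_g=z_g[\Sigma\cap U]+z_g[U\setminus\Sigma]+z_g[\Omega\setminus U]$. By (\ref{eq:part}), the first term has squared norm at most $CL^{r-1/8}$. By (\ref{eq:off}) and (\ref{eq:loc}), the images of the other two under $Q_B$ have norms at most $CL^re^{-\sqrt L/4}$ and $Ce^{-L^2/8}$. This proves (\ref{eq:thin}).

\paragraph{4$^o$. Bases of the spaces $W_B$.} Let $B$ have level $s\geq1$, let $L=L_s$, and let $d_B=\dim W_B\geq1$; note that $d_B\leq CL^D$. Put $\Theta_s=(L^{r-1/8}\ln L)^{1/2}$. We claim that $W_B$ has an orthonormal basis whose elements $f$ satisfy
\begin{equation}\label{eq:flat}
|\la f,z_g\ra|\leq Cd_B^{-1/2}\Theta_s\,\omega_L(\gamma_B,g)\quad\forall g\in G.
\end{equation}
By (\ref{eq:tail}), this holds for every unit $f\in W_B$ if $s=S$, because then $L<L_*^2$. It also holds for every unit $f\in W_B$ if $\dist(\gamma_B,g\Lambda)\geq2L$.

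In the remaining case we may multiply $g$ on the right by an element of $K$ to get $|go-\gamma_B|\leq2L$. Take $g'$ and $\theta$ from Lemma \ref{lem:net} with $\delta=L^{-2(D+r+1)}$, so that $|g'o-\gamma_B|\leq3L$. We have
\[
z_g-\theta z_{g'}=R\int_K(\phi_{gh}-\theta\phi_{g'h})\,dh.
\]
The part of this integral where $|ho-o|\leq8L$ has norm at most $C\sqrt\delta L^{r+1}=CL^{-D}$. For the other $h$, both $gho$ and $g'ho$ are at distance at least $|ho-o|/2$ from $B$. By (\ref{eq:loc}) and (\ref{eq:vol}) we conclude that $\|P_B(z_g-\theta z_{g'})\|\leq CL^{-D}$.

At most $L^C$ elements $g'\in G_\delta$ satisfy $|g'o-\gamma_B|\leq3L$. Applying Proposition \ref{pr:bjn} to the corresponding vectors $Q_Bz_{g'}$ and using (\ref{eq:thin}), we obtain (\ref{eq:flat}).

\paragraph{5$^o$. Assembling.} Let $B$ be a descendant of $\Omega$ of level $s\geq1$, and let $\Omega=B^0,B^1,...,B^s=B$ be its line of descent. For $f\in W_B$ put
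\[
f'=J_{B^1}\cdots J_{B^{s-1}}f\in V_{B^1},\qquad f''=J_\Omega f',
\]
with $f'=f$ when $s=1$. Let $\Gamma_s$ be the set of centers of these cells $B$. Put $d_{s\gamma_B}=d_B$, and let $f_{s\gamma_Bj}=f''$, where $f$ is the $j$-th element of the basis from 4$^o$. By (\ref{eq:split}), these vectors form an orthonormal basis of the orthogonal complement of $W_\Omega$. So (ii) is (\ref{eq:thin}) with $s=0$.

Let us prove (i). By (\ref{eq:J}), for a unit $f$ we have $f'-f=\sum_{l=1}^{s-1}e_l$ with $e_l\in V_{B^l}$ and $\|e_l\|\leq\varepsilon_l$. Since $|\gamma_{B^l}-\gamma_B|\leq2L_l$, we have $\omega_{L_l}(\gamma_{B^l},g)\leq(3L_l)^{D+1}\omega_{L_s}(\gamma_B,g)$. By (\ref{eq:tail}),
\[
|\la f'-f,z_g\ra|\leq C\sum_{l=1}^{s-1}\varepsilon_lL_l^{r+D+1}\omega_{L_s}(\gamma_B,g)\leq CL_s^{-D}\omega_{L_s}(\gamma_B,g).
\]
Hence $f'$ satisfies (\ref{eq:flat}) as well.

Next, $f''-f'=\sum_{B'}\Delta^\Omega_{B'B^1}f'$, where $B'$ runs over the cells of level $1$ and the term indexed by $B'$ lies in $V_{B'}$. A cell of level $1$ occurs as $B^1$ for at most $Cm^D$ cells $B$ of level $s$. Also, (\ref{eq:loc}) gives $\sum_{B'}\|P_{B'}\Pi_\gamma\|\leq C$, whence $\sum_{B'}\|P_{B'}z_g\|\leq CR$. Taking at most one unit vector $f$ from each $W_B$ of level $s$ and using the bound on the row sums of $\Delta^\Omega$, we get
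\[
{\sum}_B|\la f''-f',z_g\ra|\leq Cm^D\varepsilon_0R\leq CL_s^{-D}.
\]
In a nonempty sum in (i) we have $j\leq d_B\leq CL_s^D$ for every term. Adding the last display to the bounds (\ref{eq:flat}) for the vectors $f'$ therefore proves (i).\qed

\subsection{Proof of Proposition \ref{pr:color}}
By A1, for $\gamma,\gamma'\in g\Lambda$ the vector $\gamma'-\gamma$ is within distance $C|\gamma'-\gamma|^2/m$ of the tangent space to $g\Lambda$ at $\gamma$. Together with A3, this gives a constant $\epsilon>0$ such that for all $g\in G$
\begin{equation}\label{eq:bilip}
|F(\gamma-\gamma')|\geq\tfrac12|\gamma-\gamma'|\qquad\forall\gamma,\gamma'\in g\Lambda\cap\Ball(o,2\epsilon m).
\end{equation}
Let $\{g_\nu o\}$ be a maximal $\epsilon m$-separated subset of $\Omega$. To each point $\gamma$ of the given set assign an index $\nu$ with $|\gamma-g_\nu o|\leq\epsilon m$. The class of $\gamma$ is determined by the cube of the grid $L\mathbf Z^r$ which contains $F(g_\nu^{-1}\gamma-o)$; the same classes are used for all $\nu$. There are at most $C(m/L)^r$ classes.

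Fix a class, $g\in G$ and $t\geq1$, and consider the points of the class within distance $tL$ of $g\Lambda$. It suffices to show that there are at most $Ct^D$ of them, since we can then sum over dyadic values of $t$.

If $tL>\epsilon m$, all these points lie in a ball of radius $CtL$, and the bound follows. If $tL\leq\epsilon m$, they lie in a ball of radius $Cm$, and so involve at most $C$ indices $\nu$. Take two of them with the same $\nu$, together with their nearest points on $g\Lambda$. After applying $g_\nu^{-1}$, the nearest points satisfy (\ref{eq:bilip}), and their images under $F$ differ by at most $CtL$. So the points with a given $\nu$ lie in a ball of radius $CtL$, and the bound follows again.\qed

\subsection{Proof of Proposition \ref{pr:rest}}
Put $\bar m=2+m$ and $\|f\|_\circ=\max_g|\la f,\phi_g\ra|$. If $\psi,\psi'$ are unimodular multiples of coherent states, then by (\ref{eq:overlap}) and (\ref{eq:vol})
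\begin{align*}
|\la f,\psi-\psi'\ra|&\leq\|f\|_\circ\int\|\Pi_\gamma(\psi-\psi')\|\,d\mu\\
&\leq\|f\|_\circ\|\psi-\psi'\|^{1/2}\int\big(\|\Pi_\gamma\psi\|+\|\Pi_\gamma\psi'\|\big)^{1/2}d\mu\leq C\|f\|_\circ\|\psi-\psi'\|^{1/2}.
\end{align*}
Let $\{y_i\}$ list the vectors $\phi_{g'}$ and $z_{g'}$, $g'\in G_\delta$, and put $\chi(f)=\max_i|\la f,y_i\ra|$. Since $|ho-o|\leq Cm$ on $K$, Lemma \ref{lem:net}(b) implies
\[
\|f\|_\circ\leq\chi(f)+C\delta^{1/4}\|f\|_\circ,\qquad\|f\|_*\leq\chi(f)+CR\delta^{1/4}\bar m^{1/2}\|f\|_\circ.
\]
Choose $\delta=\bar m^{-C'}$ with $C'$ so large that both coefficients of $\|f\|_\circ$ on the right are at most $1/2$. Then $\|f\|_*\leq2\chi(f)$.

The inner product of two vectors $y_i$ attached to $g',g''\in G_\delta$ has modulus at most
$R^2\exp\{-\frac12(|g'o-g''o|-C\bar m)_+^2\}$. By Lemma \ref{lem:net}(a), the absolute row sums of their Gram matrix are at most $\bar m^C$. Thus $\sum_i|\la f,y_i\ra|^2\leq\bar m^C\|f\|^2$. It remains to apply Proposition \ref{pr:bessel} to the vectors $Qy_i$, with $a=\kappa$ and $b=\kappa\bar m^C$.\qed

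\section{Proofs for Section \ref{sec:appl}}
\subsection{Preliminaries: reduction to the stabilizer}\label{app:stab}
In both applications $k_i\geq m^2$ for all $i$, and $\bar o=(v_iv_i^*)_{i\leq\ell}$ belongs to a $G$-orbit which does not depend on the $k_i$. In this situation it suffices to verify A3 for $g$ with $go=o$.

Indeed, if $m\geq1$ and $|go-o|\leq\epsilon m$, then $|g\bar o-\bar o|\leq\epsilon$. The orbit of $\bar o$ is a fixed compact homogeneous space. Hence $g=g'g''$, where $g''o=o$ and $g'$ acts on $\cE$ within $\epsilon'$ of the identity, with $\epsilon'\to0$ as $\epsilon\to0$ independently of the $k_i$. Then $|F(gy)|\geq(1-\|F\|\epsilon')|y|$. For a small constant $\epsilon$, the map $2F$ satisfies A3 with a larger $C_0$.

\subsection{Proof of Theorem \ref{th:hpq}}\label{app:hpq}
\paragraph{1$^o$.} By complex conjugation we may assume $p\geq q$, and we may assume $k=p+q\geq1$. Define $\vartheta\in[0,\pi/4]$ and $m$ by
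\[
\cos^2\vartheta=p/k,\qquad m=\sqrt p\,\sin\vartheta=\sqrt q\,\cos\vartheta,
\]
so that $q/2\leq m^2\leq q\leq p$. Let $G=\mathrm U(n)$, and let $K$ be the stabilizer of a unit vector $x$. For a unit vector $\xi\perp x$, consider the orthonormal pair
\[
a_\xi=x\cos\vartheta+\xi\sin\vartheta,\qquad b_\xi=x\sin\vartheta-\xi\cos\vartheta.
\]
Fix one such $\xi_0$, with pair $a,b$. Let $E_1,E_2$ be the spaces of linear and antilinear forms on $\bC^n$, and take $v_1=\la\cdot,a\ra$, $v_2=\la b,\cdot\ra$, $k_1=p$, $k_2=q$. Consider the polynomials
\[
\Phi_g(z)=\Big[\binom{k+n-1}{n-1}\binom kq\Big]^{1/2}\la z,ga\ra^p\la gb,z\ra^q.
\]
They are harmonic because $a\perp b$. Integrating against the Gaussian measure and using Wick's formula, we find
\[
\la\Phi_g,\Phi_{g'}\ra_{L^2(S^{2n-1})}=\la g'a,ga\ra^p\la gb,g'b\ra^q=\la\phi_g,\phi_{g'}\ra.
\]
So $\phi_g\mapsto\Phi_g$ identifies $V$ with the irreducible module $\cH_{p,q}$. Since (\ref{eq:hpq}) is multiplicity free, $\widehat V=\cH_{p,q}$ as soon as $w\neq0$. We identify $\cE$ with the space of pairs $(X,Y)$ of Hermitian $n\times n$ matrices, so that $o=(\sqrt p\,aa^*,\sqrt q\,bb^*)$.

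\paragraph{2$^o$. A1.} The set $\Lambda$ consists of the points $o_\xi=(\sqrt p\,a_\xi a_\xi^*,\sqrt q\,b_\xi b_\xi^*)$. With $\zeta=\la\xi,\xi'\ra$,
\[
|o_\xi-o_{\xi'}|^2=p\big(1-|\cos^2\vartheta+\zeta\sin^2\vartheta|^2\big)+q\big(1-|\sin^2\vartheta+\zeta\cos^2\vartheta|^2\big)=m^2\big(\|\xi-\xi'\|^2+1-|\zeta|^2\big).
\]
Thus A1 holds with $r=2n-3$ and $\Lambda_*=\{(\xi,\xi\xi^*/\sqrt2):\xi\in S^{2n-3}\}$, the second component carrying the Frobenius norm.

\paragraph{3$^o$. A2.} As a function on the sphere, $w$ takes at $x$ the same value as $\Phi_{\mathrm{Id}}$. Every $f\in\cH_{p,q}$ satisfies $|f(x)|^2\leq N\|f\|^2$. Therefore
\[
N\|w\|^2\geq\binom{k+n-1}{n-1}\cdot\binom kq\Big(\frac pk\Big)^p\Big(\frac qk\Big)^q\geq ck^{n-1}(1+q)^{-1/2}.
\]
Here the factor after the dot is the largest atom of a binomial law of variance at most $q$, and we have used Chebyshev's inequality. Since
\[
N=\frac{k+n-1}{n-1}\binom{p+n-2}p\binom{q+n-2}q\leq Ck^{n-1}(1+q)^{n-2},
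\]
we get $w\neq0$ and $R\leq C(1+q)^{n-3/2}\leq C(1+m)^r$.

\paragraph{4$^o$. A3.} Let $m\geq1$, and choose coordinates with $a=e_1$, $b=e_2$, so that $\xi_0=e_1\sin\vartheta-e_2\cos\vartheta$. A vector $y$ tangent to $\Lambda$ at $o$ comes from a velocity $\dot\xi=i\tau\xi_0+\eta$ with $\tau\in\bR$ and $\eta\perp e_1,e_2$. By 2$^o$, $|y|^2=m^2(\tau^2+2\|\eta\|^2)$.

Up to a scalar factor, which acts trivially on $\cE$, an element of the stabilizer of $o$ is $g=\Diag\{e^{-it},e^{it},U\}$ with $U\in\mathrm U(n-2)$. Differentiating $o_\xi$, we find that $gy=(X,Y)$ has the entries
\[
X_{j1}=me^{it}(U\eta)_j,\quad Y_{j2}=-me^{-it}(U\eta)_j\quad[3\leq j\leq n],\qquad X_{21}=-ime^{2it}\tau\cos\vartheta.
\]
Define a real linear map $F_1:\cE\to\bC^{2n-3}$ by
\[
F_1(X,Y)=\Big(\Big[\frac{X_{j1}-\overline{Y_{j2}}}2\Big]_{j\geq3},\ \Big[\frac{X_{j1}+\overline{Y_{j2}}}{2i}\Big]_{j\geq3},\ \frac{iX_{21}}{\cos\vartheta}\Big).
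\]
Its norm is bounded independently of $p,q$, because $\cos\vartheta\geq1/\sqrt2$. We have
\[
F_1(gy)=m\big(e^{it}\,\re(U\eta),\ e^{it}\,\im(U\eta),\ e^{2it}\tau\big).
\]
This vector has norm at least $|y|/\sqrt2$ and belongs to ${\cal P}_t$ with $r_1=2n-4\geq2$ and $r_2=1$. By Lemma \ref{lem:planes}, the map $F=\sqrt2F_0F_1$ satisfies the inequality of A3 on the stabilizer. By Section \ref{app:stab}, A3 holds, and Theorem \ref{th:main} applies with fixed data depending only on $n$.\qed

\subsection{Proof of Theorem \ref{th:proj}}\label{app:proj}
\paragraph{1$^o$.} We recall the structure theory we need; see \cite[Chapters VII, IX, X]{He1} and \cite[Chapter V]{He2}. Write the space as $G/K$, with $G$ compact and simply connected and $K$ connected, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. For a suitably normalized $H\in\mathfrak p$,
\[
\mathfrak k=\mathfrak m\oplus\mathfrak k_1\oplus\mathfrak k_2,\qquad\mathfrak p=\bR H\oplus\mathfrak p_1\oplus\mathfrak p_2,
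\]
where $\mathfrak m$ is the centralizer of $H$ in $\mathfrak k$. For $j=1,2$ one can identify $\mathfrak k_j\oplus\mathfrak p_j$ with $\bC^{r_j}$ so that $\mathfrak k_j=\bR^{r_j}$ and $\mathrm{Ad}\exp(tH)$ is multiplication by $e^{ijt}$. The multiplicities $(r_1,r_2)$ are $(4n-4,3)$ for $\mathbf H\mathrm P^n$ and $(8,7)$ for the Cayley plane.

Let $\mathsf{MAN}$ be the minimal parabolic subgroup of the noncompact dual of $G$, with $\mathsf A=\exp(i\bR H)$. By the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{He2}, $L^2(G/K)$ is the multiplicity free sum of irreducible modules $V_k$, $k\geq0$, with highest weights $k\varpi$, where $\varpi$ is dual to a multiple of $H$. The highest weight vectors are fixed by $\mathsf{MN}$, and the Laplacian is scalar on each $V_k$.

Take $\ell=1$, $E_1=V_1$, $k_1=k\geq1$, and let $v_1$ be a unit highest weight vector. Then $V\simeq V_k$. The stabilizer of $o$ is the centralizer of $H$ in $G$, which is connected and has Lie algebra $\mathfrak m\oplus\bR H$. Assumption A1 holds with $m=\sqrt k$, $\Lambda_*=K(v_1v_1^*)$ and $r=r_1+r_2$.

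\paragraph{2$^o$. A2.} By the Bruhat decomposition, a dense set of $h\in K$ belongs to $\overline{\mathsf N}\mathsf{MAN}$. The vector $v_1$ is fixed by $\mathsf{MN}$ and by the adjoints of the elements of $\overline{\mathsf N}$, and $\mathsf A$ multiplies it by positive numbers. Hence $\la\rho_1(h)v_1,v_1\ra\geq0$ for all $h\in K$. By (\ref{eq:overlap}) and A1,
\[
\|w\|^2=\int_K|\la\phi_h,\phi\ra|\,dh\geq\tfrac12\int_K1_{\{|ho-o|\leq1/2\}}\,dh\geq cm^{-r}.
\]
This gives A2, and $\widehat V=V_k$.

\paragraph{3$^o$. A3.} The map $X\mapsto Xo/m$ does not depend on $k$. It embeds $\bigoplus_j(\mathfrak k_j\oplus\mathfrak p_j)=\bC^r$ into $\cE$ and commutes with the stabilizer of $o$. Under this embedding the tangent space to $\Lambda$ at $o$ is ${\cal P}_0$. It is preserved by $\exp\mathfrak m$ and sent to ${\cal P}_t$ by $\exp(tH)$. Compose the map $F_0$ of Lemma \ref{lem:planes} with a left inverse of the embedding, and rescale. We get a map $F$, independent of $k$, which satisfies the inequality of A3 on the stabilizer. By Section \ref{app:stab} and Theorem \ref{th:main}, the spaces $V_k$ have orthonormal bases bounded independently of $k$.\qed

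\end{document}
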